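# A short proof of the Abbe–Fan–Wang–Zhong entrywise eigenspace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbe, Fan, Wang and Zhong proved that an eigenspace of a symmetric random matrix $A$ is approximated, row by row, by $AU^*(\Lambda^*)^{-1}$. We prove their general theorem in about a page, using only the Weyl and Davis–Kahan inequalities. The idea is to bound $\|U\|_{2\to\infty}+\|(A-\mathbb EA)U\|_{2\to\infty}$ as a single unknown. Leave-one-out stability then follows directly from Davis–Kahan, and the theorem reduces to one linear inequality. The proof also removes the incoherence hypothesis and all dependence on the condition number.

## 1. The theorem

For a matrix $X$, let $X_m$ be its $m$-th row, $\|X\|$ its spectral norm, and
$$|X|=\max_m\|X_m\|$$
its $2\to\infty$ norm. We use $|X|\le\|X\|$ and $|XY|\le |X|\,\|Y\|$ without comment.

Let $A$ be a random real symmetric $n\times n$ matrix. Put $A^*=\mathbb EA$ and $E=A-A^*$. Let $\lambda_1^*\ge\dots\ge\lambda_n^*$ be the eigenvalues of $A^*$, with $\lambda_0^*=\infty$ and $\lambda_{n+1}^*=-\infty$.

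Fix $1\le r\le n$ and $0\le s\le n-r$. The columns of $U,U^*\in\mathbb R^{n\times r}$ are orthonormal eigenvectors of $A$ and $A^*$ respectively, for the eigenvalues in positions $s+1,\dots,s+r$ in decreasing order. Put $\Lambda^*=\operatorname{diag}(\lambda^*_{s+1},\dots,\lambda^*_{s+r})$ and
$$\Delta=\min\Big\{\lambda_s^*-\lambda_{s+1}^*,\ \ \lambda_{s+r}^*-\lambda_{s+r+1}^*,\ \ \min_{1\le i\le r}|\lambda_{s+i}^*|\Big\}.$$
Assume $\Delta>0$, and let $\kappa=\|\Lambda^*\|/\Delta\ge1$.

Let $H=U^\top U^*$ have singular value decomposition $O_1\Sigma O_2^\top$, and let $\operatorname{sgn}(H)=O_1O_2^\top$. The aligned eigenvectors and their linear approximation are
$$\widehat U=U\operatorname{sgn}(H),\qquad L=AU^*(\Lambda^*)^{-1}=U^*+EU^*(\Lambda^*)^{-1}.$$

Let $\gamma\ge0$ and $\delta_0,\delta_1\in(0,1)$. Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\varphi(0)=0$ and $\varphi(x)/x$ nonincreasing. The hypotheses of [1] are as follows.

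- **(A1)** $|A^*|\le\gamma\Delta$.
- **(A2)** For each $m$, the entries in row and column $m$ of $A$ are independent of the remaining entries.
- **(A3a)** $32\kappa\max\{\gamma,\varphi(\gamma)\}\le1$.
- **(A3b)** $\|E\|\le\gamma\Delta$ with probability at least $1-\delta_0$.
- **(A4)** For each $m$ and each deterministic $X\in\mathbb R^{n\times r}$, with probability at least $1-\delta_1/n$,
$$\|E_mX\|\le\Delta\,|X|\,\varphi\Big(\frac{\|X\|_F}{\sqrt n\,|X|}\Big).\tag{1}$$
The right side is read as $0$ when $X=0$.

**Theorem A** (Abbe, Fan, Wang and Zhong [1, Theorem 2.1]). *Under all these hypotheses, with probability at least $1-\delta_0-2\delta_1$,*
$$\begin{aligned}
|U|&\lesssim(\kappa+\varphi(1))\,|U^*|+\gamma|A^*|/\Delta,\\
|\widehat U-L|&\lesssim\kappa(\kappa+\varphi(1))(\gamma+\varphi(\gamma))\,|U^*|+\gamma|A^*|/\Delta,\\
|\widehat U-U^*|&\le|\widehat U-L|+\varphi(1)\,|U^*|,
\end{aligned}$$
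*where $\lesssim$ hides absolute constants.*

We prove the following stronger statement.

**Theorem 1.** *Assume (A2), (A3b), (A4) and $\theta:=\gamma+\varphi(\gamma)\le1/16$. With probability at least $1-\delta_0-2\delta_1$,*
$$|U|\le4(1+\varphi(1))\,|U^*|+4\gamma|A^*|/\Delta,\tag{i}$$
$$|\widehat U-L|\le20\,\theta\,(1+\varphi(1))\,|U^*|+4\gamma|A^*|/\Delta,\tag{ii}$$
$$|\widehat U-U^*|\le|\widehat U-L|+\varphi(1)\,|U^*|.\tag{iii}$$

Since $\kappa\ge1$, (A3a) implies $\theta\le1/16$, and (i)–(iii) imply the conclusions of Theorem A. Thus Theorem A follows in full, with the same probability, for every $r$ and $s$ and with no rank condition on $A^*$.

## 2. Previous proofs and what is new

The original proof [1, Appendices A.2 and B of the arXiv version] is a leave-one-out argument built on five lemmas. The two closest later treatments are these.

- Chen, Chi, Fan and Ma [4, Chapter 4] give a textbook leave-one-out proof of a version for a signal of rank exactly $r$ with independent bounded noise. It is the simplest earlier treatment for general $r$ that I know. It does not cover the generality of Theorem A, and its bounds involve the condition number.
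- Lei [6] proves bounds under different hypotheses, which allow some dependence between entries. The proof has six steps and uses Kato's integral. By splitting the spectrum into blocks and aligning each block separately, it replaces the condition number by the minimum of that number and $2r$. For the alignment $\operatorname{sgn}(H)$, the full condition number remains.

Other work treats $\ell_{2,p}$ norms [2], small gaps [3] and heterogeneous variances [7] in more specific models.

**The new step.** A leave-one-out proof must show that the eigenspace barely moves when row and column $m$ of the noise are removed. Davis–Kahan bounds this movement by a constant times $\|E_mU\|+\gamma\|U_m\|$. Earlier proofs stop here to estimate their version of the first term. In [1] this is done through the eigenvalue equation, at the cost of a factor $\kappa$. In [4] it is done by a further concentration argument for the leave-one-out eigenvectors.

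We instead make that term part of the unknown, and set
$$\rho=|U|+|EU|.$$
This costs nothing extra, because both summands are controlled by the same quantity $|E(I-UU^\top)U^*|$. That quantity is in turn a small multiple of $\rho+|U^*|$, so one linear inequality for $\rho$ finishes the proof.

**Borrowed ingredients.** Leave-one-out decoupling for eigenvectors comes from [1, 9], and we remove only the noise, as in [4, 9]. The comparison of projections of $U^*$, the bound on $\operatorname{sgn}(H)-H$ and the use of the monotonicity of $\varphi$ follow [1]. A relative of identity (9) below appears in [4]. Each of these steps is proved here.

## 3. Proof of Theorem 1

Dividing $A$ by $\Delta$, we may assume $\Delta=1$. Then $\|(\Lambda^*)^{-1}\|\le1$.

For symmetric $B$, let $\Pi(B)$ be its spectral projector for the interval $[\lambda^*_{s+r}-\frac12,\ \lambda^*_{s+1}+\frac12]$. This is a Borel function of $B$. We use the Weyl and Davis–Kahan inequalities [5, 8] in the following standard form, whose short proof is recalled in the appendix.

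> If $B$ and $C$ are symmetric and within $1/4$ of $A^*$ in spectral norm, then $\Pi(B)$ and $\Pi(C)$ project onto their eigenvectors in positions $s+1,\dots,s+r$, and
> $$\|\Pi(B)-\Pi(C)\|\le2\,\|(B-C)\,\Pi(C)\|.\tag{2}$$

Let $E^{(m)}$ be $E$ with row and column $m$ set to zero, so that $\|E^{(m)}\|\le\|E\|$. Define
$$P=\Pi(A),\qquad W=(I-P)U^*,\qquad W^{(m)}=\big(I-\Pi(A^*+E^{(m)})\big)U^*,$$
and recall that $\rho=|U|+|EU|$.

### Step 1. The event

By (A2), $W^{(m)}$ is independent of $E_m$, so (A4) applies to it conditionally. Hence, with probability at least $1-\delta_0-2\delta_1$, we have $\|E\|\le\gamma$, and (1) holds for every $m$ with $X=U^*$ and with $X=W^{(m)}$.

We work on this event, and the rest of the proof is deterministic. Note that $P=UU^\top$.

Since $\varphi$ is nondecreasing and $\varphi(cx)\le c\varphi(x)$ for $c\ge1$, inequality (1) implies
$$\|E_mX\|\le\varphi(x)\,t\qquad\text{whenever}\quad |X|\le t\ \text{ and }\ \|X\|_F\le xt\sqrt n.\tag{3}$$
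Taking $X=U^*$, $t=|U^*|$ and $x=1$ gives
$$|L-U^*|\le|EU^*|\le\varphi(1)|U^*|.\tag{4}$$
This proves (iii).

### Step 2. Bounding $|EW|$ by $\rho$

By (2) with $C=A^*$,
$$\|W\|\le2\gamma,\qquad\|W^{(m)}\|\le2\gamma.\tag{5}$$
We have $E-E^{(m)}=e_mE_m+ve_m^\top$, where $v$ is column $m$ of $E$ with its $m$-th entry set to zero. Since $\|v\|\le\gamma\le1$, (2) with $C=A$ gives
$$\|W-W^{(m)}\|\le2\|(E-E^{(m)})U\|\le2\big(\|E_mU\|+\|U_m\|\big)\le2\rho.\tag{6}$$

Put $t=|U^*|+3\rho$. Using $W=U^*-UH$ and $\sqrt r=\|U\|_F\le\sqrt n\,|U|$, we get
$$|W^{(m)}|\le|U^*|+|U|+2\rho\le t,\qquad\|W^{(m)}\|_F\le2\gamma\sqrt r\le\gamma t\sqrt n.$$
So (3) gives $\|E_mW^{(m)}\|\le\varphi(\gamma)t$. Also, (6) gives $\|E_m(W-W^{(m)})\|\le2\gamma\rho\le\gamma t$. Adding these and maximizing over $m$,
$$|EW|\le\theta\,(|U^*|+3\rho).\tag{7}$$

### Step 3. Two identities

Let $K=\operatorname{sgn}(H)-H$. Since $H^\top H=I-W^\top W$, each singular value $\sigma$ of $H$ satisfies $0\le1-\sigma\le1-\sigma^2\le4\gamma^2$. Thus $\|K\|\le\gamma$. From $UH=U^*-W$,
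$$\widehat U=U^*-W+UK.\tag{8}$$

Since $A$ commutes with $P$,
$$AW=(I-P)AU^*=W\Lambda^*+EU^*-PEU^*.$$
Solving for $W$ and substituting in (8) gives
$$\widehat U-L=UK-(AW+PEU^*)(\Lambda^*)^{-1}.\tag{9}$$
Both $UK$ and $PEU^*=U(U^\top EU^*)$ have $2\to\infty$ norm at most $\gamma|U|$. Therefore
$$|\widehat U-L|\le2\gamma|U|+|A^*W|+|EW|.\tag{10}$$

### Step 4. Solving for $\rho$

Right multiplication by an orthogonal matrix preserves row norms. So (10) and (8) give, respectively,
$$\begin{aligned}
|U|&=|\widehat U|\le|L|+2\gamma|U|+|A^*W|+|EW|,\\
|EU|&=|E\widehat U|\le|EU^*|+|EW|+\gamma|EU|.
\end{aligned}$$
Add these inequalities and use (4) and (7):
$$\rho\le\big(1+2\theta+2\varphi(1)\big)|U^*|+|A^*W|+8\theta\rho.$$
Since $8\theta\le\frac12$,
$$|U|\le\rho\le\big(3+4\varphi(1)\big)|U^*|+2|A^*W|.\tag{11}$$
Inserting (7) and then (11) into (10),
$$|\widehat U-L|\le\theta|U^*|+5\theta\rho+|A^*W|\le\theta\big(16+20\varphi(1)\big)|U^*|+2|A^*W|.\tag{12}$$
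Finally, $|A^*W|\le2\gamma|A^*|$ by (5). Thus (11) and (12) give (i) and (ii). $\qquad\blacksquare$

## 4. The low-rank case

The low-rank form of the theorem [1, Corollary 2.1] follows too, again without (A1) or $\kappa$.

**Corollary 2.** *If, in addition, $A^*=U^*\Lambda^*U^{*\top}$, then the term $4\gamma|A^*|/\Delta$ can be deleted from (i) and (ii).*

*Proof.* Keep the normalization and the event of Section 3. The other eigenvalues of $A^*$ are zero, so Weyl's inequality gives $\|A(I-P)\|\le\gamma$. Hence
$$\|A^*W\|\le\|AW\|+\|EW\|\le2\gamma\|W\|\le4\gamma^2.$$
Since $A^*W=U^*(U^{*\top}A^*W)$, we get $2|A^*W|\le8\gamma^2|U^*|\le\theta|U^*|$. Substitute this in (11) and (12). $\qquad\blacksquare$

## 5. Comparison with the original proof

Here $\Lambda$ is the diagonal matrix of eigenvalues of $A$ belonging to $U$.

| | Proof in [1] | Section 3 |
|---|---|---|
| Lemmas beyond Weyl and Davis–Kahan | five | none |
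| Inequalities solved for a quantity appearing on both sides | three | one |
| Estimates of $H^{-1}$, $H\Lambda-\Lambda H$ and $\Lambda^{-1}-(\Lambda^*)^{-1}$ | all needed | none needed |
| Leave-one-out stability | a lemma using (A1) and the first two estimates above | the single line (6) |
| Incoherence hypothesis (A1) | needed | not needed |
| Condition number | $\kappa$ in the hypothesis, up to $\kappa^2$ in the bound | absent |

Compared with [4], the stability estimate (6) needs no concentration inequality, no alignment of leave-one-out eigenvectors, and no self-bounding argument of its own. Compared with [6], there is no contour integral and no splitting of the spectrum.

## Appendix. The classical inequality (2)

Let $c$ and $h$ be the midpoint and half-length of $[\lambda^*_{s+r},\lambda^*_{s+1}]$. Weyl's inequality says that each ordered eigenvalue of a symmetric matrix moves by at most the spectral norm of a symmetric perturbation. So the eigenvalues of $B$ and $C$ in positions $s+1,\dots,s+r$ lie within $h+\frac14$ of $c$. All their other eigenvalues lie at distance at least $h+\frac34$ from $c$. This identifies $\Pi(B)$ and $\Pi(C)$.

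For $Y=(I-\Pi(B))\Pi(C)$,
$$(B-cI)Y-Y(C-cI)=(I-\Pi(B))(B-C)\Pi(C).$$
On the left, the first term has norm at least $(h+\frac34)\|Y\|$ and the second has norm at most $(h+\frac14)\|Y\|$. Hence $\|Y\|\le2\|(B-C)\Pi(C)\|$.

Since the two projectors have equal rank, $\|\Pi(B)-\Pi(C)\|$ and $\|Y\|$ both equal the sine of the largest principal angle between their ranges [8, Chapter I, Theorem 5.5]. This gives (2).

## References

1. E. Abbe, J. Fan, K. Wang and Y. Zhong, Entrywise eigenvector analysis of random matrices with low expected rank, *Ann. Statist.* 48 (2020), 1452–1474. arXiv:1709.09565.
2. E. Abbe, J. Fan and K. Wang, An $\ell_p$ theory of PCA and spectral clustering, *Ann. Statist.* 50 (2022). arXiv:2006.14062.
3. A. Bhardwaj and V. Vu, Matrix perturbation: Davis–Kahan in the infinity norm, *SODA* 2024. arXiv:2304.00328.
4. Y. Chen, Y. Chi, J. Fan and C. Ma, Spectral methods for data science: a statistical perspective, *Found. Trends Mach. Learn.* 14 (2021). arXiv:2012.08496.
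5. C. Davis and W. M. Kahan, The rotation of eigenvectors by a perturbation. III, *SIAM J. Numer. Anal.* 7 (1970), 1–46.
6. L. Lei, Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices, arXiv:1909.04798 (2019).
7. F. Liu, K. Wang and W. Wang, Geometric bias in eigenspace perturbation under random heterogeneous noise, arXiv:2606.11263 (2026).
8. G. W. Stewart and J.-G. Sun, *Matrix Perturbation Theory*, Academic Press, 1990.
9. Y. Zhong and N. Boumal, Near-optimal bounds for phase synchronization, *SIAM J. Optim.* 28 (2018), 989–1016.
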